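\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\II}{\mathrm{I\hspace{-0.2mm}I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tb}{\underline{\theta}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dom}{\vartriangleright}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
Bray, Jauregui, and Mars proved that the Hawking mass is nondecreasing along achronal, uniformly area expanding flows of connected time flat surfaces, with a view to bounding the ADM mass below by the Hawking mass of such a surface. We determine exactly which Bartnik data guarantee this monotonicity. Time flatness is the case $p=0$ of the condition $\dv(H^p\alpha_H)=0$, which suffices if and only if $0\le p\le 4$. Our main result is that the hoped-for mass bound is false. There are complete, asymptotically flat initial data sets with the dominant energy condition and arbitrarily small ADM mass that contain a strictly outer-minimizing time flat torus of area $16\pi$ and Hawking mass arbitrarily close to $1$.
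\end{abstract}

\title[Time flat surfaces and the spacetime Hawking mass]{Time flat surfaces and the spacetime Hawking mass: sharp monotonicity and a counterexample to the mass bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By a spacetime we mean a time oriented Lorentzian four-manifold of signature $(-,+,+,+)$. All objects are smooth unless we say otherwise. Our terminology follows \cite{BJM}.

\begin{definition}
A closed, embedded, spacelike surface $\Sigma$ is \emph{admissible} if its mean curvature vector $\vec H$ is spacelike at every point. In that case put $H=|\vec H|$ and $\vec\nu_H=-\vec H/H$, let $\vec\nu_H^\perp$ be the future unit normal orthogonal to $\vec\nu_H$, and set $\alpha_H(X)=\langle\nabla_X\vec\nu_H,\vec\nu_H^\perp\rangle$. The surface is \emph{time flat} if $\dv_\Sigma(\alpha_H)=0$.
\end{definition}

\begin{definition}
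A family $\Sigma(s)$ of admissible surfaces is \emph{uniformly area expanding} if its normal velocity is $\vec\xi=H^{-1}(\vec\nu_H+\beta\vec\nu_H^\perp)$ for some function $\beta$. It is \emph{achronal} if $|\beta|\le1$.
\end{definition}

\begin{definition}
The \emph{Hawking mass} of an admissible surface of area $|\Sigma|$ is
\[
m_H(\Sigma)=\sqrt{\frac{|\Sigma|}{16\pi}}\left(1-\frac1{16\pi}\int_\Sigma H^2\,dA\right).
\]
\end{definition}

\begin{definition}
The boundary of a compact region in a Riemannian three-manifold is \emph{strictly outer-minimizing} if every larger compact region has larger boundary area.
\end{definition}

In the time-symmetric setting, Huisken and Ilmanen \cite{HI} used a weak inverse mean curvature flow to prove
\begin{equation}\label{eqn:bound}
m_{ADM}\ge m_H(\Sigma)
\end{equation}
for connected outer-minimizing surfaces. The genus is unrestricted, and it may change along their flow. For general surfaces in a spacetime, \eqref{eqn:bound} fails already in Minkowski space, because oscillations in time can make $m_H$ positive. Bray and Jauregui \cite{TF} introduced time flat surfaces to exclude this. They showed that, under the dominant energy condition, $m_H$ is nondecreasing along every achronal, uniformly area expanding family of connected time flat surfaces. Bray, Jauregui, and Mars \cite{BJM} gave two further proofs. They asked for an existence theory and asymptotics for the flow, from which \eqref{eqn:bound} would follow. The rigidity theorems of Chen, Wang, and Wang \cite{CWW} support this program.

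Monotonicity is also known under conditions that involve the direction $\beta$ of the flow. See \cite{MMS,BHMS}, \cite[Proposition 4.2]{BJM}, and the integral condition of Pe\~nuela Diaz \cite{PD}. Our first result identifies all surfaces whose induced metric $\sigma$, together with $H$ and $\alpha_H$, guarantees monotonicity for every $\beta$. Define
\[
\mathcal D(\Sigma)=2\pi\big(2-\chi(\Sigma)\big)+\int_\Sigma\Big(|\alpha_H|^2+|d\log H|^2-H^{-2}\big|\dv_\Sigma(H^2\alpha_H)\big|\Big)dA .
\]

\begin{theorem}\label{thm:monotone}
Every achronal, uniformly area expanding family in a spacetime with the dominant energy condition satisfies
\begin{equation}\label{eqn:monotone}
\frac{d}{ds}m_H(\Sigma(s))\ge2\sqrt{\frac{|\Sigma(s)|}{(16\pi)^3}}\;\mathcal D(\Sigma(s)).
\end{equation}
For any given $(\sigma,H,\alpha_H)$, the right side is the infimum of the left side over all such spacetimes and families. Moreover, $\mathcal D(\Sigma)\ge0$ if $\Sigma$ is connected and
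\begin{equation}\label{eqn:p}
\dv_\Sigma(H^p\alpha_H)=0
\end{equation}
for some $p\in[0,4]$. For each $p\notin[0,4]$ there is a sphere satisfying \eqref{eqn:p} with $\mathcal D<0$.
\end{theorem}

This is a short consequence of the variation formula of \cite{TF,BJM}. It leaves open the statement one really wants, which is \eqref{eqn:bound} for all connected, outer-minimizing, time flat surfaces, with no flow assumed. The main theorem disproves that statement.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a spacetime with the dominant energy condition, a complete, one-ended, asymptotically flat spacelike hypersurface $M$ in it, and a torus $\Sigma\subset M$ such that
\begin{itemize}
\item $\Sigma$ is admissible and time flat, and $\vec H$ points inward,
\item $\Sigma$ bounds a compact region in $M$ and is strictly outer-minimizing,
\item $|\Sigma|=16\pi$ and $m_H(\Sigma)>1-\eps$,
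\item $m_{ADM}(M)<\eps$.
\end{itemize}
The hypersurface $M$ is totally geodesic outside a compact set, and is diffeomorphic to $S^1\times S^2$ minus a point.
\end{theorem}

The violation is as large as possible, since $m_H<1$ for every admissible surface of area $16\pi$, while $m_{ADM}\ge0$ by the positive mass theorem. Thus \eqref{eqn:bound} cannot be repaired by a constant factor, even if $\int H^2$ is assumed small. Also, no flow starting at $\Sigma$, with or without jumps, has nondecreasing Hawking mass with limit at most $m_{ADM}$. So a theory of the kind requested in \cite{BJM} cannot cover all connected outer-minimizing time flat surfaces.

For comparison, the spacetime Penrose inequality announced in \cite{OAI} gives $m_{ADM}\ge1$ when an outer-minimizing surface of area $16\pi$ has $\vec H=0$. Lower bounds for untrapped surfaces obeying pointwise conditions are deduced from it in \cite{EKM}. We use neither result. Our examples contain matter, and they rely on $\alpha_H$ having nonzero flux through a handle. We do not decide whether \eqref{eqn:bound} holds for outer-minimizing time flat \emph{spheres}, or when $M\cong\R^3$.

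Theorem \ref{thm:main} is proved in sections \ref{sec:construction} and \ref{sec:torus}, and Theorem \ref{thm:monotone} in section \ref{sec:monotonicity}.

\section{The Neck / Shell Construction}\label{sec:construction}

The torus will be a sphere of revolution whose poles are joined by a very thin neck. Inside it the spacetime is nearly flat. Outside it we first cut the neck, which turns the torus back into a sphere, and then follow a nearly null hypersurface to an asymptotically flat end. This section provides these two steps and the means of joining them.

An initial data set $(M,g,k)$ has energy and momentum densities given by $2\mu=R_g+(\tr k)^2-|k|^2$ and $J=\dv(k-(\tr k)g)$. We call it \emph{strict} if $\mu>|J|$.

\begin{remark}\label{rem:spacetime}
Strict data lie in a spacetime with the dominant energy condition. Indeed, consider $-dt^2+g+2tk+t^2\ell$. The spatial part of its Einstein tensor $G$ at $t=0$ is $\ell-(\tr\ell)g$ plus terms independent of $\ell$, so we can make it equal to $J\otimes J/\mu$. Then $G$ is the square of a timelike covector. It is therefore positive on pairs of future causal vectors, and this persists near $t=0$.
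\end{remark}

Let $S\subset M$ be a closed surface with induced metric $\sigma$ and outward unit normal $\nu$. Put $H_\nu=\dv_S\nu$ and $P=\tr_Sk$. The \emph{Bartnik data} of $S$ are
\[
B=(\sigma,\theta,\tb,\zeta),\qquad \theta=H_\nu+P,\quad \tb=H_\nu-P,\quad \zeta=k(\nu,\cdot)|_{TS}.
\]
If $M$ lies in a spacetime, with future unit normal $n$ and $k=\nabla n$, then $\theta$ and $\tb$ are the expansions of $L=\nu+n$ and $\Lb=\nu-n$. Moreover $\zeta=\frac12\langle\nabla L,\Lb\rangle$ and $\vec H=-\frac12(\tb L+\theta\Lb)$. Replacing $(L,\Lb)$ by $(fL,\Lb/f)$, where $f$ is a positive function, gives the \emph{boosted} data $(\sigma,f\theta,\tb/f,\zeta+d\log f)$. Data of the form $(\sigma,H,H,\zeta)$ with $H>0$ describe an admissible surface with $\alpha_H=-\zeta$.

Suppose $g=N^2ds^2+\sigma_s$. Let $A$ and $K$ be the second fundamental form and Gauss curvature of the level sets of $s$, let $k^\top$ be the tangential part of $k$, and put $\varkappa=k(\nu,\nu)$. Then
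\begin{equation}\label{eqn:constraints}
\begin{split}
\mu&=-N^{-1}\partial_sH_\nu+\varkappa P+K-N^{-1}\Delta N-|\zeta|^2
 +\tfrac12\big(P^2-H_\nu^2-|A|^2-|k^\top|^2\big),\\
J(\nu)&=-N^{-1}\partial_sP+\varkappa H_\nu-\langle A,k^\top\rangle+N^{-2}\dv(N^2\zeta),\\
J^\top&=N^{-1}\big(\partial_s\zeta-d(N\varkappa)\big)+H_\nu\zeta+N^{-1}\dv(Nk^\top)-dP,
\end{split}
\end{equation}
where $d$, $\dv$, and $\Delta$ act on the level sets.

\begin{remark}\label{rem:germ}
Any Bartnik data occur on a totally umbilic surface in a strict data set, with $J=0$ and $\mu$ any given positive constant along the surface. To see this, take $N=1$, $\varkappa=0$, and $A$, $k^\top$ pure trace, and solve \eqref{eqn:constraints} at $s=0$ for $\partial_s(H_\nu,P,\zeta)$.
\end{remark}

\begin{definition}
Bartnik data are \emph{positive} if $\theta>0$ and $\theta+\tb>0$. Write $B\succ B'$ if
\[
\sigma=\sigma',\qquad\theta>\theta',\qquad(\theta-\theta')(\tb-\tb')>|\zeta-\zeta'|^2 .
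\]
Write $B\dom B'$ if this holds after boosting $B$ and $B'$ separately.
\end{definition}

The relation $\dom$ is the strict form of the crease condition of Kazaras, Khuri, and Lin \cite{KKL}.

\begin{definition}
A \emph{piece} is a strict data set $W$ with an inner and an outer boundary (either may be empty) whose Bartnik data $B_-(W)$ and $B_+(W)$ are positive. The normal $\nu$ points into $W$ on the inner boundary and out of $W$ on the outer boundary. The piece is \emph{calibrated} if it carries a vector field $Y$ with $|Y|\le1$ and $\dv Y>0$ that equals $\nu$ on the inner boundary.
\end{definition}

\begin{lemma}[The gluing lemma]\label{lem:glue}
For $0\le i\le n$ let $(W^i_j)_{j\ge1}$ be a sequence of pieces. Assume they are compact for $i<n$, that $W^0_j$ has no inner boundary, and that $W^n_j$ has no outer boundary. Suppose that $B_+(W^i_j)$ and $B_-(W^{i+1}_j)$ converge smoothly, on a fixed surface, to positive data $B^i_+\dom B^{i+1}_-$. Then for large $j$ the pieces can be joined into one strict data set. This is done by rescaling each piece by a constant as close to $1$ as we like, inserting collars, and smoothing in arbitrarily thin neighborhoods of the seams.

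Suppose also that a surface $\Sigma$ in the interior of $W^1_j$ separates its two boundaries, and that the part outside $\Sigma$ and all later pieces are calibrated. Then we may arrange that $\Sigma$ is strictly outer-minimizing.
\end{lemma}

The next theorem says that a neck can be cut at the price of making $\tb$ very negative nearby. The important point is that $C$ depends only on the neck.

\begin{theorem}[The neck theorem]\label{thm:neck}
Let $Z=S^1\times I$ be a compact annulus of revolution, and let $Z_0=S^1\times I_0$, where $I_0$ is an open interval with closure in the interior of $I$. One can replace $Z_0$ by two discs of revolution to obtain a Riemannian surface $Z'$ with the following property. Given $\eta>0$ and positive functions $\vartheta$ on $Z$ and $\vartheta'$ on $Z'$ that agree on $Z\setminus Z_0$, there is a constant $C$ for which the next statement holds.

Let $\Sigma$ be a closed surface containing $Z$ isometrically. Let $B=(\sigma,\theta,\tb,\zeta)$ be data on $\Sigma$ with $\theta,\tb>0$, and with $\theta=\vartheta$ and $\zeta=0$ on $Z$. Form $(\Sigma',\sigma',\theta',\zeta')$ by replacing $(Z,\vartheta,0)$ with $(Z',\vartheta',0)$. Then there are compact calibrated pieces $W_j$, with inner boundary $\Sigma$ and outer boundary $\Sigma'$, whose boundary data converge to positive data $B_1$ and $B_2$. Here $B\dom B_1$, and $B_2$ is a boost of $(\sigma',\theta_2,\tb_2,\zeta')$, where
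\[
\theta_2>\theta',\qquad \tb_2=e^{-3\eta}\,\tb\ \text{ outside }Z',\qquad\tb_2\ge-C\ \text{ on }Z'.
\]
\end{theorem}

Lowering $\tb$ costs mass. The following version of Penrose's null shell construction \cite{Penrose} bounds the cost.

\begin{theorem}[The shell theorem]\label{thm:shell}
Let $S$ be a spacelike sphere immersed in Minkowski space, with a future null normal $L$ such that $\langle\nabla L,\cdot\rangle$ is positive definite on $TS$. Let $(\sigma,\theta,\tb,\zeta)$ be its data with respect to $L$, and let $t$ be a Minkowski time coordinate. Suppose $B\dom(\sigma,\theta,\tb-q,\zeta)$ for a function $q\ge0$, and let
\[
m>\frac1{8\pi}\int_Sq\,dt(L)\,dA .
\]
Then there are calibrated pieces $W\cong S^2\times[0,1]$ and $W'\cong S^2\times[0,\infty)$ with $B\dom B_-(W)$ and $B_+(W)\dom B_-(W')$. The piece $W'$ is asymptotically flat, with $k=0$ and ADM mass less than $m$.
\end{theorem}

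\subsection{Proof of the gluing lemma}

First consider a seam whose inner and outer data satisfy $B\succ B'$, with no boost. We mollify as in \cite{Miao} (see \cite{JW} for the case $k\neq0$). Write $g=ds^2+\sigma_s$ on both sides. Convolve $\sigma_s$ and the components of $k$, in $s$, with an even kernel $\phi_\delta$ that is supported in $[-\delta,\delta]$ and nonincreasing in $|s|$. Then $e(s)=\int_{|s|}^\delta\phi_\delta$ satisfies $e\le\delta\phi_\delta$. For $0\le\pm s\le\delta$, the mollified $A$ and $k$ differ from their one-sided limits at $s=\pm0$ by $O(\delta+e)$. So do their tangential derivatives, and so do their $s$-derivatives once we subtract $\phi_\delta$ times the jump. By \eqref{eqn:constraints},
\[
(\mu,J(\nu),J^\top)=\phi_\delta\Big[(H_\nu-H_\nu',\,P-P',\,\zeta'-\zeta)+O(\delta)\Big]+(\mu,J(\nu),J^\top)\big|_{s=\pm0}+O(\delta).
\]
Both main terms lie in the open convex cone $\mu>|J|$, so the mollified data are strict for small $\delta$. For $|s|\ge\delta$ they are $O(\delta)$-close in $C^2$ to the original data. We may therefore return to the original data with a cutoff at any fixed small distance from the seam. The metric changes arbitrarily little in $C^0$.

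Next we reduce a seam with $B^i_+\dom B^{i+1}_-$ to two seams of this kind. Boost the two limits so that $\succ$ holds, and join them by a line segment. Let $(\sigma,\theta_0,\tb_0,\zeta_0)(s)$, $0\le s\le1$, run linearly through a subsegment that omits a little at each end. Put
\[
\theta=e^y\theta_0,\qquad\tb=e^{-y}\tb_0,\qquad\zeta=\zeta_0+dy,
\]
where $y$ undoes the two boosts at $s=0$ and $s=1$. The limits are positive and $\theta_0>0$, so by taking $y$ large in between we can keep $H_\nu=\frac12(\theta+\tb)$ positive. For $\tau>0$ define a collar with these data on its level sets by
\[
\sigma_s=e^{2\tau s}\sigma,\qquad N=\frac{\partial_s\log dA_s}{H_\nu}=\frac{2\tau}{H_\nu},\qquad N\varkappa=\partial_sy,\qquad k^\top=\tfrac12P\sigma_s .
\]
As $\tau\to0$, equations \eqref{eqn:constraints} give
\[
\big(\mu+J(\nu),\ \mu-J(\nu),\ J^\top\big)=N^{-1}\big(-e^y\partial_s\theta_0,\ -e^{-y}\partial_s\tb_0,\ \partial_s\zeta_0\big)+O(1).
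\]
So for small $\tau$ the collar is strict. The relation $\succ$ holds at both of its ends once lengths in all later pieces are multiplied by $e^\tau$. Now fix $\tau$. Replace $\sigma$ by the linear interpolation between the boundary metrics of $W^i_j$ and $W^{i+1}_j$, and keep the first formula for $N$. The metrics then match exactly, and the strict inequalities persist for large $j$. The collar is calibrated by $\nu$.

For the last assertion, let $Y$ be the piecewise smooth calibrating field outside $\Sigma$, before smoothing. Its normal component can only jump upward across a seam. Let $\phi$ be a function that decreases from $1$ on $\Sigma$ to a constant $1-c$, within a neighborhood of $\Sigma$ that the smoothing does not touch. For small $c>0$ we still have $\dv(\phi Y)>0$. Let $\Omega$ be the region bounded by $\Sigma$, and let $\Omega'$ be a larger compact region. In the unsmoothed metric, the divergence theorem gives
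\[
|\Sigma|<|\Sigma|+\int_{\Omega'\setminus\Omega}\dv(\phi Y)\le\int_{\partial\Omega'}\phi\,dA .
\]
Choose the smoothing so that no area element shrinks by more than the factor $1-c$. Then the right side is at most the area of $\partial\Omega'$ in the smoothed metric. \qed

\subsection{Proof of the neck theorem}

Regard $Z$ as the lateral boundary of $U=D^2\times I$, which will lie \emph{outside} $\Sigma$. Give $U$ an $O(2)$-invariant metric $g$ that equals $ds^2+e^{2s}\sigma$ near $Z$. Choose two disjoint invariant discs in $D^2\times\overline{I_0}$, each of which continues one component of $Z\setminus Z_0$ smoothly and otherwise misses $Z$. Together with $Z\setminus Z_0$ they form $Z'$. Let $V$ be the compact region between the discs. The normal of $Z'$ points out of $V$, and it equals $\partial_s$ on $Z\setminus Z_0$.

The two-form $e^{2s}dA_\sigma$ has positive exterior derivative near $Z$. Extend it to $U$ and add a large multiple of $x\,\omega_0$. Here $x$ is the coordinate on $I$, and $\omega_0$ is a two-form on $D^2$ with $dx\wedge\omega_0\ge0$ that vanishes near $\partial D^2$ and is nonzero on a sufficiently large subdisc. This gives a two-form $\omega$ with $d\omega>0$ on $U$. Enlarge $g$ conformally, away from $Z$, until $|\omega|\le1$.

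The part of $Z'$ where $H_\nu\le1$ is compact and disjoint from $Z$. Multiply $g$ by a further invariant factor which is at least $1$, equals $1$ near $Z$, and has normal derivative nonnegative on $Z'$ and large on that part. Now $H_\nu>0$ on $Z'$. The field $Y$ defined by $\iota_YdV=\omega$ satisfies $|Y|\le1$ and $\dv Y>0$, and $Y=\partial_s$ near $Z$. This fixes $g$, and with it the metric of $Z'$.

Since $\vartheta=\vartheta'$ on $Z\cap Z'$, there is a positive function $\psi$ on $U$ with $|\log(2\psi/\vartheta)|<\eta$ on $Z$ and $|\log(2\psi/\vartheta')|<\eta$ on $Z'$. Put $k=\Lambda\psi g$ for a constant $\Lambda$. Then
\[
\mu=\tfrac12R_g+3\Lambda^2\psi^2,\qquad J=-2\Lambda\,d\psi .
\]
On $Z$ and $Z'$ we have $\zeta=0$, and the expansions are $H_\nu\pm2\Lambda\psi$. Fix $\Lambda$ so large that $(U,g,k)$ is strict and $\Lambda^{-1}H_\nu+2\psi$ obeys the same two bounds as $2\psi$. Nothing so far depends on $\Sigma$.

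Let $I_1\supset\overline{I_0}$ be a slightly larger open interval. Take a cutoff $\phi$, supported in the interior of $Z$, that equals $1$ near $S^1\times\overline{I_1}$. Define $B_1=(\sigma,\theta_1,\tb_1,\zeta)$ on $\Sigma$ by
\[
\theta_1=\phi\,(2+2\Lambda\psi)+(1-\phi)\Lambda\theta,\qquad
\tb_1=\phi\,(2-2\Lambda\psi)+(1-\phi)e^{-2\eta}\Lambda^{-1}\tb .
\]
These data are positive. We may assume $\Lambda\psi>1$. Boosting $B_1$ by $e^{-\eta}/\Lambda$ then makes both expansions smaller than those of $B$, so $B\dom B_1$.

Attach $D^2\times I_1$ to a thin outer collar of $\Sigma$. On the collar use the metric
\[
ds^2+\exp\big(\tfrac12(\theta_1+\tb_1)s-\lambda s^2\big)\sigma,
\]
where $\lambda\ge0$ is a function on $\Sigma$ that vanishes on $S^1\times I_1$. Extend $k$ so that it induces $B_1$ and equals $\Lambda\psi g$ near $S^1\times\overline{I_1}$. By \eqref{eqn:constraints}, along $\Sigma$ the function $\lambda$ adds $2\lambda$ to $\mu$ and leaves $J$ unchanged. For a suitable $\lambda$ the data are therefore strict near $\Sigma\cup V$. Extend $Y$ by $\partial_s$.

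Let $W_j$ be the region between $\Sigma$ and the parallel surface at distance $1/j$ outside $\Sigma'$. For large $j$ it is a calibrated piece. Its outer data converge to the data $B_2$ induced on $\Sigma'$, which are positive and agree with $B_1$ on $\Sigma\setminus Z_0$. Boosting $B_2$ by $e^\eta/\Lambda$ gives the stated properties, with $C=2\Lambda^2\max\psi$. \qed

\subsection{Proof of the shell theorem}

The product $q\,dt(L)$ is boost invariant, so we may assume $dt(L)=1$. Let $X$ be the immersion. By the positivity hypothesis, the map
\[
(z,\lambda,u)\mapsto X(z)+\lambda L(z)+u\,\partial_t
\]
is a local diffeomorphism on $S\times[0,\infty)\times\R$. Let $\mathbf g_0$ be the pulled back flat metric. Then $L=\partial_\lambda$ is null and geodesic, $L^\flat=-du$, and $\theta$ extends as $\dv L=\partial_\lambda\log dA$.

For $F=F(z,\lambda)$ consider the Kerr--Schild metric $\mathbf g_F=\mathbf g_0+\mathbf h$, where $\mathbf h=F\,du^2$. Its mixed Ricci tensor is linear in $\mathbf h$ \cite{GG}:
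\[
\Ric^a_b=\tfrac12\nabla_c\big(\nabla^a\mathbf h^c_b+\nabla_b\mathbf h^{ac}-\nabla^c\mathbf h^a_b\big),
\]
with $\nabla$ the flat connection. Since $\partial_\lambda\theta=-|\nabla L|^2$, we get $\Ric(L,\cdot)=\frac12(\partial_\lambda+\theta)\partial_\lambda F\;L^\flat$. The scalar curvature is $(\partial_\lambda+\theta)^2F$. Hence
\begin{equation}\label{eqn:KS}
G(L,\cdot)=\tfrac12(\partial_\lambda+\theta)(\theta F)\,du .
\end{equation}
On a cross section of a level set of $u$, passing from $\mathbf g_0$ to $\mathbf g_F$ changes $\nabla L^\flat$ by a multiple of $du^2$ and replaces $\Lb$ by $\Lb-FL$. So $\sigma$, $\theta$, and $\zeta$ are unchanged, and $\tb$ decreases by $\theta F$.

Fix a large time $t_1$ and put $r=\lambda/(t_1-t(X(z)))$. For small $\delta>0$ solve
\[
(\partial_\lambda+\theta)(\theta F)=2\sqrt\delta,\qquad\theta F|_{\lambda=0}=q,
\]
and let $\mathbf g=e^{2\delta r(1-r)}\mathbf g_F$ on $0\le r\le1$. By \eqref{eqn:KS} and the conformal transformation law, the Einstein tensor of $\mathbf g$ satisfies $G(L,\cdot)=\sqrt\delta\,du+\delta\varpi$. Here $\varpi$ is a one-form, bounded as $\delta\to0$, with $\varpi(L)\ge4(Lr)^2>0$. The squared $\mathbf g_F$-norm of $G(L,\cdot)$ is $-2\delta^{3/2}\varpi(L)+O(\delta^2)$. So for small $\delta$ this covector is positive on all future causal vectors.

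With $\delta$ fixed, let $W=\{u=-\tau r,\ 0\le r\le1\}$ for small $\tau>0$. The squared $\mathbf g_F$-norm of $du+\tau\,dr$ is $-2\tau Lr+O(\tau^2)$. Thus $W$ is spacelike, and its normal direction tends to that of $L$ as $\tau\to0$. It follows that $W$ is strict. The normal direction in $W$ of the level sets of $r$ also tends to that of $L$. These level sets are therefore mean convex, and $W$ is a calibrated piece. Its inner metric is $\sigma$. Up to a boost, its inner data tend to $(\sigma,\theta,\tb-q,\zeta)$ as $\delta\to0$. Hence $B\dom B_-(W)$ for small $\delta$.

Since $\partial_u$ is a Killing field, the outer data of $W$ are a boost of those of $S_1=\{u=0,\ r=1\}$. In $\mathbf g_0$ this surface lies in the slice $t=t_1$ and has positive principal curvatures. By Hadamard's theorem it is embedded and strictly convex. Let $\sigma_1$ and $H_0$ be its metric and Euclidean mean curvature. As $\delta\to0$ its data in $\mathbf g$ tend to $(\sigma_1,H_0,H_0-q_1,0)$, where $q_1\,dA_{\sigma_1}=q\,dA_\sigma$. We have $H_0\sim2/t_1$ and $q_1=O(t_1^{-2})$. So for large $t_1$ there is a function $H_1$ with
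\[
0<H_1<H_0-q_1,\qquad\frac1{8\pi}\int_{S_1}(H_0-H_1)\,dA<m .
\]

Shi and Tam \cite[Theorem 2.1 and Lemma 4.2]{ST} construct a scalar flat, asymptotically flat metric on the exterior of $S_1$ with boundary metric $\sigma_1$ and mean curvature $H_1$. Its mass is at most $\frac1{8\pi}\int(H_0-H_1)$, and the Euclidean parallel surface at distance $s$ has mean curvature at least $c/(1+s)$ for some $c>0$. Solve $\Delta\psi=-(1+s)^{-4}$ with $\psi=0$ on the boundary and at infinity, so that $|d\psi|=O(s^{-2})$. Multiply the metric by $(1+\delta'\psi)^4$. For small $\delta'>0$ the scalar curvature is positive, the parallel surfaces remain mean convex, and the mass remains less than $m$. This is $W'$, and $B_+(W)\dom B_-(W')$ for small $\delta$ and $\delta'$. \qed

\section{A time flat torus}\label{sec:torus}

In this section we find Bartnik data to which the neck and shell theorems apply at little cost in mass.

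\vspace{2mm}
\paragraph{\emph{Surfaces of revolution}}
Write the Minkowski metric as $dr^2+r^2d\varphi^2-du\,dv$, with $t=(u+v)/2$. Given positive functions $\rho$ and $w$ of a variable $x$, put
\[
\kappa=\frac{\rho'}\rho,\qquad a=\frac{w'}w,\qquad D=(1-a)(1-\kappa^2)-2\kappa' .
\]
Define a surface $X(x,\varphi)$ by
\begin{equation}\label{eqn:surface}
r=\rho,\qquad u'=\rho w(1+\kappa),\qquad v'=-\rho w^{-1}(1-\kappa).
\end{equation}
Its metric is $\sigma=\rho^2(dx^2+d\varphi^2)$. The vector $L=\partial_v+w\,\partial_r+w^2\partial_u$ is a future null normal, and
\[
\partial_xL=\frac{aw}\rho\,\partial_xX+a(1-\kappa)L,\qquad\partial_\varphi L=\frac w\rho\,\partial_\varphi X .
\]
Thus $\theta=(1+a)w/\rho$ and $\zeta=a(1-\kappa)\,dx$. The positivity required in the shell theorem holds where $a>0$. Also
\begin{equation}\label{eqn:weight}
\frac{dt(L)}\theta=\frac{\rho\,(w+w^{-1})}{2(1+a)} .
\end{equation}
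Since $dv$ is null and $dv(L)=1$, we have $dv(\Lb)=-|dv|_\sigma^2$. The identity $\Delta_\sigma v=dv(\vec H)$ then gives
\[
\tb=\theta\,|dv|^2_\sigma-2\Delta_\sigma v=\frac D{w\rho}.
\]
Now let $Q$ be a constant and let $h$ be a positive solution of
\begin{equation}\label{eqn:h}
h'=(\kappa a-Q)h .
\end{equation}
After a boost by $h/w$, the data of the surface are
\begin{equation}\label{eqn:data}
\Big(\sigma,\ \frac{(1+a)h}\rho,\ \frac D{h\rho},\ -Q\,dx\Big).
\end{equation}
The form $dx$ is divergence free for $\sigma$. So if $a>-1$, the data become time flat when $\tb$ is changed to equal $\theta$. This change lowers $\tb$ exactly when
\[
\E:=D-(1+a)h^2
\]
is positive.

\begin{lemma}\label{lem:body}
For every $\eps>0$ there are $Q\in(0,1)$ and positive functions $\rho,w,h$ on $\R$ satisfying \eqref{eqn:h} such that
\begin{itemize}
\item $|\kappa|<1$, $a>0$, and $\E>0$,
\item $(\kappa,a)=(\kappa_-,a_-)$ is constant near $-\infty$, with $0<Q/\kappa_-<a_-<\kappa_-$,
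\item $(\kappa,a)=(-Q,Q/2)$ near $+\infty$,
\item $\int\rho^2dx>1$, $\ \int(1+a)^2h^2dx<\eps$, and $\ \int\rho\,(w+w^{-1})\,\E\,dx<\eps$.
\end{itemize}
\end{lemma}

The second and third items imply that $\rho$, $h$, and $\rho w^{\pm1}$ decay exponentially at both ends.

\begin{proof}
Fix $Q\in(\frac12,1)$ with $9(1-Q)<\eps$. Let $\delta>0$ be small and put $b=1-Q-\delta$. The constants $C$ below do not depend on $\delta$.

We begin with a solution of $\E=0$. This equation reads
\begin{equation}\label{eqn:a0}
1+a_0=\frac{2(1-\kappa^2-\kappa')}{1-\kappa^2+h_0^2}.
\end{equation}
Equations \eqref{eqn:h} and \eqref{eqn:a0} are both satisfied by
\[
\kappa=Q-b\tanh bx,\qquad a_0=1,\qquad h_0=b/\cosh bx .
\]
Use these for $x\le x_0$, where $x_0$ is large. With a fixed cutoff, let $\kappa$ decrease to $-Q$ on $[x_0,x_0+1]$ and remain there. Continue $h_0$ and $a_0$ by solving \eqref{eqn:h} and \eqref{eqn:a0}.

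For $x\ge x_0$ we have $|\kappa|\le Q$, so $a_0$ is bounded in terms of $Q$ alone. For $x\ge x_0+1$ we have $h_0'=-Q(1+a_0)h_0$. If $x_0$ is large, then $h_0^2<1-Q^2$ on $[x_0,\infty)$. Hence $a_0>0$, and $h_0$ decays at least like $e^{-Qx}$. Fix such an $x_0$, independently of $\delta$, so large that
\[
\int_\R(1+a_0)^2h_0^2\,dx\le8b+(1-Q)\le9(1-Q).
\]
For $x\ge x_0+1$ the function $a_0$ is increasing, and $0\le1-a_0\le Ch_0^2$.

Put $T=\log(1/\delta)$ and let $a=a_0$ on $[-1/\delta,T]$. On the two adjacent unit intervals let $a=a_0-d$, where $d\in[0,1]$ is nondecreasing in $|x|$. Choose $d$ so that beyond these intervals $a$ continues as the constant $a_-=(1+Q)/2$ on the left and as $Q/2$ on the right. On $[-1/\delta-2,-1/\delta-1]$ cut $\kappa$ off monotonically to its limit $\kappa_-=1-\delta$. Normalize $\rho(0)=w(0)=1$ and $h(0)=\sqrt{1-\delta}\,h_0(0)$. Since $|\kappa|<1$, we have $\int\rho^2>1$.

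On $[-1/\delta,T]$ we have $\E=\delta(1+a_0)h_0^2>0$. On the adjacent unit intervals, $h^2<e^{2d}h_0^2\le(1+7d)h_0^2$, and therefore
\[
\E=(1+a_0)h_0^2+d(1-\kappa^2)-(1+a)h^2>d\,(1-\kappa^2-14h_0^2).
\]
The last expression is nonnegative for small $\delta$. Indeed, on the left $1-\kappa^2\ge\delta$ and $h_0^2\le4e^{-2b/\delta}$, while on the right $1-\kappa^2=1-Q^2$ and $h_0\to0$. Farther out, $h$ decreases outward at a fixed exponential rate, so $\E\ge(1-a)(1-\kappa^2)-2h^2>0$. It also follows that $\int(1+a)^2h^2<\eps$ for small $\delta$.

It remains to estimate $\int\rho w^{\pm1}\E$. On $[-1/\delta,0]$ we have $\rho w\le\rho/w\le Ce^{\delta|x|}\le C$. On $[0,T]$ we have $\rho w\le Ce^{(1-Q)x}$ and $\rho/w\le Ce^{-(1+Q)x}$. So $[-1/\delta,T]$ contributes at most $C\delta$ to either integral. Outside this interval, $\rho w^{\pm1}$ decay at a fixed exponential rate from these bounds. There $\E\le D$, with $D\le C\delta$ on the left and $D\le1$ on the right. Altogether
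\[
\int\rho w\,\E\,dx\le C\delta^{Q-1},\qquad\int\rho w^{-1}\E\,dx\le C\delta .
\]
Finally multiply $w$ by $\delta^{1-Q/2}$, which does not affect $a$ or $h$. Both integrals are then at most $C\delta^{Q/2}$.
\end{proof}

Fix functions as in the lemma. Fix also $\eta>0$ so small that
\begin{equation}\label{eqn:eta}
\int\rho\,(w+w^{-1})(\E+5\eta D)\,dx<\eps .
\end{equation}

\vspace{2mm}
\paragraph{\emph{Closing up the torus}}
Put $\gamma=a_--Q/\kappa_-\in(0,1)$. Near $-\infty$ we have $h=c_-\rho^\gamma$ for a constant $c_-$. To join the two ends we need the same power law near $+\infty$.

Let $\hat a=a$ up to a large value $x_1$ of $x$. Beyond $x_1$ let $\hat a=a-d$ decrease from $Q/2$ to the constant $\gamma-1$, so slowly that $0\le d'\le2Q\gamma^2\eta$. Let $\hat h$ solve \eqref{eqn:h} with $\hat a$ in place of $a$, and with $\hat h=h$ for $x\le x_1$. Define $\hat D$ and $\hat\E$ accordingly. For $x\ge x_1$ we have $\hat h'=-Q(1+\hat a)\hat h$. So $\hat h=c_+\rho^\gamma$ near $+\infty$, and $\int(1+\hat a)^2\hat h^2<\eps$ if $x_1$ is large. Since $\hat a$ and $\hat h$ are nonincreasing beyond $x_1$, we still have $\hat\E>0$. The ratio
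\[
\Theta=\frac{(1+\hat a)\hat h}{(1+a)h}
\]
tends to infinity as $x\to+\infty$. It equals $1$ for $x\le x_1$, and for $x\ge x_1$
\begin{equation}\label{eqn:Theta}
\log\Theta\ge-\frac d\gamma+Q\int_{x_1}^xd\ \ge-\frac d\gamma+\frac{d^2}{4\gamma^2\eta}\ge-\eta .
\end{equation}

Next choose the shape of the neck. This is a pair of functions $\kappa,\hat a$ on an interval $[0,\ell]$, with values in $(-1,1)$. The pair equals $(-Q,\gamma-1)$ near $0$ and $(\kappa_-,a_-)$ near $\ell$, and satisfies
\begin{equation}\label{eqn:neck}
\hat D>0,\qquad\int_0^\ell(\kappa\hat a-Q-\gamma\kappa)\,dx=\log\frac{c_-}{c_+}.
\end{equation}
The first condition holds if $\kappa$ varies slowly. For the second, add an initial stretch on which $\kappa=-Q$ and $\hat a$ is slightly above or below $\gamma-1$. Such a stretch can contribute any real number to the integral.

The last parameter is a large number $x_+$. Put $\varrho=\rho(x_+)$, and define $x_-$ near $-\infty$ by $\rho(x_-)=\varrho\exp\int_0^\ell\kappa$. Close the interval $[x_-,x_+]$ into a circle by inserting $[0,\ell]$. By \eqref{eqn:neck}, both $\rho$ and $\hat h$ extend to smooth functions on this circle. We obtain a torus $\Sigma$ containing the neck $Z=S^1\times[0,\ell]$. On $Z$ the functions $\rho/\varrho$ and $\hat h/\varrho^\gamma$ do not depend on $x_+$, and $\varrho\to0$ as $x_+\to\infty$. So for large $x_+$ we have $\hat\E>0$ on all of $\Sigma$. The data
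\[
B_\Sigma=(\sigma,H,H,-Q\,dx),\qquad H=\frac{(1+\hat a)\hat h}\rho>0,
\]
are time flat, and for large $x_+$ they satisfy
\begin{equation}\label{eqn:willmore}
|\Sigma|>2\pi,\qquad\int_\Sigma H^2\,dA<2\pi\eps .
\end{equation}

\vspace{2mm}
\paragraph{\emph{The interior}}
Lift $x$ to $\R$, solve $\hat w'=\hat a\hat w$, and form the surface \eqref{eqn:surface} from $\rho$ and $\hat w$. Fill each of its circles with the flat disc $r\le\rho(x)$ on which $u$ and $v$ are constant. The resulting hypersurface has metric $dr^2+r^2d\varphi^2+\rho^2(1-\kappa^2)dx^2$, so it is spacelike, and $L$ is the outward future null normal of its boundary. Shifting $x$ by a period multiplies $\hat w$ by a constant. This shift is realized by a Lorentz boost followed by a translation, which preserves $L/\hat w$. The quotient is a solid torus with $\mu=J=0$. Its boundary data are a boost of \eqref{eqn:data}, with hats. Since $\hat\E>0$, a further small constant boost shows that these data are $\dom B_\Sigma$.

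To make the solid torus strict, replace $(g,k)$ by $(\psi^4g,\psi^2k)$. The new data satisfy $\mu-|J|\ge4\psi^{-5}(-\Delta\psi-|k||d\psi|)$. Take $\psi=1+\delta(e^\Lambda-e^{\Lambda f})$, where $f=r^2/\rho^2$. The critical points of $f$ lie on the axis, where $\Delta f>0$. So $-\Delta\psi>|k||d\psi|$ for large $\Lambda$. The boundary metric is unchanged. For small $\delta>0$ we obtain a piece $W^0$ with $B_+(W^0)\dom B_\Sigma$.

\vspace{2mm}
\paragraph{\emph{The exterior}}
Boost $B_\Sigma$ by a function that equals $\varrho^{-\gamma}e^{Qx}$ on $Z$, where $x\in[0,\ell]$, and call the result $(\sigma,\theta,\tb,\zeta)$. On $Z$ we have $\zeta=0$, and $\varrho^{-2}\sigma$ and $\vartheta=\varrho\,\theta$ do not depend on $x_+$. We apply the neck theorem at this scale, choosing $Z_0$ so that $\kappa$ and $\hat a$ are locally constant on $Z\setminus Z_0$. It produces a sphere of revolution $\Sigma'$. This sphere consists of the annulus $x_-\le x\le x_+$ and two caps, whose shapes do not depend on $x_+$.

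Extend $x$ conformally over the caps, so that $\sigma'=\rho^2(dx^2+d\varphi^2)$ with $x\in\R$. Now return to the \emph{unhatted} function $a$ on $[x_-,x_+]$. Extend it over the caps by a fixed positive function that is locally constant on $Z\setminus Z_0$ and equals $1$ near the poles. Extend $w$ and $h$ accordingly.

Then \eqref{eqn:surface} immerses $\Sigma'$ isometrically in Minkowski space. To check smoothness at a pole, note that $X-(\rho/w)L$ is constant where $a=1$. So near the pole the surface is a section of a light cone. The stereographic coordinate of its generators is $we^{i\varphi}$, with $w$ a multiple of $e^x$, so the direction of the generator is a local diffeomorphism to $S^2$. The height of the section is smooth and positive, because its square is the ratio of $\sigma'$ to the round metric. Since $a>0$, the shell theorem applies to this sphere.

Boost its data to the form $(\sigma',\theta_0,\tb_0,\zeta')$, by applying to \eqref{eqn:data} the boost used above and continuing it over the caps by the same formula. The resulting null normal is parallel on the caps, and hence smooth at the poles. In the neck theorem take $\vartheta'=\varrho\,\theta_0$ on the cap at $x_-$. This does not depend on $x_+$, and it agrees with $\vartheta$ on $Z\setminus Z_0$. On the cap at $x_+$ take any fixed positive extension of $\vartheta$. For large $x_+$ we then have
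\begin{equation}\label{eqn:theta0}
\theta_0\le e^\eta\theta'\quad\text{on }\Sigma' .
\end{equation}
Indeed, on $[x_-,x_+]$ this is \eqref{eqn:Theta}. On the cap at $x_-$ we have $\theta_0=\theta'$. On the other cap, $\theta_0/\theta'$ is a fixed function divided by $\Theta(x_+)$.

Let $W^2_j$, $B_1$, and $B_2$ be given by the neck theorem, and let $q$ be a smooth function slightly larger than $\max(0,\tb_0-e^{-\eta}\tb_2)$. By \eqref{eqn:theta0},
\[
B_2\dom(\sigma',\theta_0,\tb_0-q,\zeta').
\]
We estimate $q\,dt(L)\,dA$ as the product of $\theta_0q\,dA$ and the boost invariant weight \eqref{eqn:weight}. On $[x_-,x_+]$, inequality \eqref{eqn:Theta} gives
\[
\rho^2\theta_0(\tb_0-e^{-\eta}\tb_2)=(1+a)\big(D-e^{-4\eta}\Theta(1+a)h^2\big)\le(1+a)(\E+5\eta D).
\]
On the caps, the scale invariant integral $\int\theta_0q\,dA$ stays bounded as $x_+\to\infty$. This is because $\theta_0\tb_0\,dA$ is fixed, $\varrho\,\theta_0$ is bounded, and $\varrho\,\tb_2\ge-C$. The weight tends to zero uniformly on the caps, since there $\rho w$ and $\rho/w$ are fixed bounded functions times their values at $x_\pm$. By \eqref{eqn:eta}, for large $x_+$ and suitable $q$ we obtain
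\begin{equation}\label{eqn:energy}
\frac1{8\pi}\int_{\Sigma'}q\,dt(L)\,dA<\frac\eps8 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix such an $x_+$. By Remark \ref{rem:germ}, $B_\Sigma$ occurs at $s=0$ in a strict data set. Let $W^1_j$ be the slab $|s|\le1/j$. For large $j$ it is a piece whose outer half is calibrated by $\partial_s$. By \eqref{eqn:energy}, the shell theorem gives pieces $W^3$ and $W^4$ with $B_2\dom B_-(W^3)$ and with mass less than $\eps/8$.

The gluing lemma applies to $W^0,W^1_j,W^2_j,W^3,W^4$. It yields a complete, strict, asymptotically flat data set $M$ of mass less than $\eps/8$, with $k=0$ outside a compact set. The torus $\Sigma$ is strictly outer-minimizing in $M$. Its data are exactly $B_\Sigma$, up to a scale factor close to $1$. So it is time flat and satisfies \eqref{eqn:willmore}. Now rescale, by a factor less than $\sqrt8$, so that $|\Sigma|=16\pi$. Then $m_H(\Sigma)>1-\eps/8$ and $m_{ADM}<\eps$.

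Topologically, $M$ is a solid torus with a two-handle attached along a meridian, followed by a product end. So it is $S^1\times S^2$ minus a point. Remark \ref{rem:spacetime} supplies the spacetime.
\end{proof}

\section{Necessary and sufficient conditions for monotonicity}\label{sec:monotonicity}

We use the variation formula of \cite[Theorem 1.1]{TF}, which is the main theorem of \cite{BJM}. Along a uniformly area expanding family,
\begin{align*}
\sqrt{\frac{(16\pi)^3}{|\Sigma|}}\,\frac{dm_H}{ds}
&=4\pi\big(2-\chi(\Sigma)\big)+\int_\Sigma2G\big(\vec\nu_H^\perp,\vec\nu_H^\perp+\beta\vec\nu_H\big)\\
&\quad+\int_\Sigma\Big(|\mathring\II_r|^2+2\beta\langle\mathring\II_r,\mathring\II_t\rangle+|\mathring\II_t|^2\Big)\\
&\quad+2\int_\Sigma\Big(|d\log H|^2+2\beta\langle\alpha_H,d\log H\rangle+|\alpha_H|^2+\beta\dv_\Sigma(\alpha_H)\Big).
\end{align*}
Here $\mathring\II_r$ and $\mathring\II_t$ are the traceless second fundamental forms in the directions $\vec\nu_H$ and $\vec\nu_H^\perp$.

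\begin{proof}[Proof of Theorem \ref{thm:monotone}]
For $|\beta|\le1$ the first two integrals are nonnegative. The terms containing $\beta$ in the last integral add up to $\beta H^{-2}\dv_\Sigma(H^2\alpha_H)$. This proves \eqref{eqn:monotone}.

By Remarks \ref{rem:spacetime} and \ref{rem:germ}, any $(\sigma,H,\alpha_H)$ occurs on a totally umbilic surface in a spacetime with the dominant energy condition, with $G$ as small as we like along the surface. Choose a smooth $\beta$ with $|\beta|<1$ that approximates $-\operatorname{sign}\dv_\Sigma(H^2\alpha_H)$ in $L^1$. Inverse mean curvature flow, in a spacelike hypersurface tangent to the corresponding $\vec\xi$, gives for a short time a uniformly area expanding family with this initial velocity. For these families the two sides of \eqref{eqn:monotone} are arbitrarily close at $s=0$.

If \eqref{eqn:p} holds, then $H^{-2}\dv_\Sigma(H^2\alpha_H)=(2-p)\langle\alpha_H,d\log H\rangle$. For $|2-p|\le2$ the integrand of $\mathcal D$ is therefore nonnegative, and $\chi(\Sigma)\le2$ for connected $\Sigma$.

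Finally suppose $|2-p|>2$. On the unit sphere let $\varphi$ be the longitude. Let $\psi\not\equiv0$ be a function of the latitude that vanishes near the poles, so that $\alpha_0=\psi\,d\varphi$ is divergence free. Let $f$ be a smoothed $2\pi$-periodic sawtooth with slopes $\pm1$, for which the mean value $c$ of $1+(f')^2-|2-p|\,|f'|$ is negative. For a positive integer $n$ put
\[
\log H=n^{-1}\psi f(n\varphi),\qquad\alpha_H=H^{-p}\alpha_0 .
\]
Then \eqref{eqn:p} holds. As $n\to\infty$ we have $\alpha_H\to\alpha_0$ and $d\log H=f'(n\varphi)\alpha_0+O(1/n)$. Hence $\mathcal D\to c\int|\alpha_0|^2<0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHMS} H. Bray, S. Hayward, M. Mars, and W. Simon, \emph{Generalized inverse mean curvature flows in spacetime}, Comm. Math. Phys. \textbf{272} (2007); arXiv:gr-qc/0603014.

\bibitem{TF} H. L. Bray and J. L. Jauregui, \emph{Time flat surfaces and the monotonicity of the spacetime Hawking mass}, Comm. Math. Phys. \textbf{335} (2015); arXiv:1310.8638.

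\bibitem{BJM} H. L. Bray, J. L. Jauregui, and M. Mars, \emph{Time flat surfaces and the monotonicity of the spacetime Hawking mass II}, Ann. Henri Poincar\'e \textbf{17} (2016); arXiv:1402.3287.

\bibitem{CWW} P.-N. Chen, M.-T. Wang, and Y.-K. Wang, \emph{Rigidity of time-flat surfaces in the Minkowski spacetime}, Math. Res. Lett. \textbf{21} (2014); arXiv:1310.6081.

\bibitem{EKM} A. Ellithy, V. Kakkat, and S. McCormick, \emph{DEC fill-ins, the Bartnik--Bray inner mass, and positive mass theorems with untrapped boundary}, arXiv:2611.33076.

\bibitem{GG} M. G\"urses and F. G\"ursey, \emph{Lorentz covariant treatment of the Kerr--Schild geometry}, J. Math. Phys. \textbf{16} (1975), 2385--2390.

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem{JW} H. C. Jang and A. F. Wood, \emph{A spacetime positive mass theorem with corners via mollification}, arXiv:2607.19320.

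\bibitem{KKL} D. Kazaras, M. Khuri, and M. Lin, \emph{The positive mass theorem for creased initial data}, arXiv:2508.17585.

\bibitem{MMS} E. Malec, M. Mars, and W. Simon, \emph{On the Penrose inequality for general horizons}, Phys. Rev. Lett. \textbf{88} (2002), 121102.

\bibitem{Miao} P. Miao, \emph{Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys. \textbf{6} (2002), 1163--1182.

\bibitem{OAI} OpenAI, \emph{The spacetime Penrose inequality and enclosing area}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Penrose} R. Penrose, \emph{Naked singularities}, Ann. New York Acad. Sci. \textbf{224} (1973), 125--134.

\bibitem{PD} A. Pe\~nuela Diaz, \emph{Area-constrained Willmore surfaces in Lorentzian manifolds: curvature inequalities and the Hawking quasi-local energy}, arXiv:2609.09416.

\bibitem{ST} Y. Shi and L.-F. Tam, \emph{Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. \textbf{62} (2002), 79--125.

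\end{thebibliography}

\end{document}
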